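\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\newcommand{\qin}{q^{\mathrm{in}}}
\newcommand{\qout}{q^{\mathrm{out}}}

\title[Zero-range current fluctuations beyond superlinear rates]{Current fluctuations for the boundary-driven zero-range process on graphs beyond superlinear rates: saturation, condensation and a time-reversal approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a joint large deviation principle, for large times, for the currents through all the edges of a finite graph carrying a boundary-driven zero-range process started from a fixed configuration. The jump rates may depend on the site and may be arbitrary non-decreasing functions of the occupation number, bounded or not. Gabrielli and Harris \cite{GH} obtained the rate functional for rates that grow at least linearly. We show that, among all rates bounded away from zero, their formula holds if and only if the single-site partition functions are entire. For bounded rates we find a closed formula that is valid also in the condensed regime. It is again the energy of a resistor-like network, but the potential at each node is capped, the current need not be divergence-free, and the mass left at a node has an explicit logarithmic cost. The proof compares the process with a time-reversed network adapted to the prescribed flow. As applications, we express the generating function of the flows as a finite-dimensional convex problem and find explicit thresholds for the reduction of a cutset to one effective edge.
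\end{abstract}

\maketitle

\section{Introduction}

The boundary-driven zero-range process is one of the few interacting particle systems whose current fluctuations can be computed on an arbitrary graph. Particles enter from reservoirs, leave a site holding $k$ of them at a rate proportional to $g(k)$, and are eventually absorbed. When $g$ grows quickly the large deviations of the current do not depend on the interaction. When $g$ is bounded they do, because an atypical current can saturate a site or leave on it a number of particles proportional to the observation time. In this paper we give one formula that covers both situations.

Our starting point is the work of Gabrielli and Harris \cite{GH}. They assume that $g$ is the same at all sites and satisfies $g(k)\geq Ak$. Contracting the level 2.5 functional of \cite{BFG}, they obtain the joint large deviation principle (LDP) for the currents on all the edges, which extends one-dimensional results of \cite{BDGJL,HRS}. Their rate functional is finite only on divergence-free currents, where it is a sum of edge costs minimized over a potential on the nodes. The conditions needed for the contraction are verified in outline, and the authors suggest that slower growth and site-dependent rates should also be admissible.

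Bounded rates have been studied by spectral methods. For the open chain, it was observed in \cite{HRS} that large fluctuations depend on the bond where the current is measured. The one-site model with constant $g$ was solved in \cite{HRS2,RH}. In \cite{RH} longer chains are treated through an effective one-site model, and it is argued that these effects disappear when $g(k)\to\infty$. For queueing networks on general graphs, the authors of \cite{CCGT} identify an interaction-independent regime and its boundary, and they solve the example of one node with feedback. On the rigorous side, sample-path LDPs are known for the queue lengths of Jackson networks, which correspond to $g(k)$ constant for $k\geq1$ \cite{AD,IR,P07}. They lead to variational problems over paths with a discontinuous Lagrangian; see \cite{P19,P26} for the analysis of the quasipotential. To our knowledge, a closed formula for the joint rate functional of the currents in the condensed regime on a general graph was not available, even for Jackson networks.

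Our first main result is such a formula (Theorems \ref{thflow} and \ref{thcurrent}). It holds for all site-dependent non-decreasing rates, and for many others, whether or not the process has a stationary state. The interaction at a site $x$ enters only through a saturation level $\gamma_x\in(0,+\infty]$, which for monotone rates is $\lim_k g_x(k)$. There are two changes with respect to \cite{GH}. The potential must satisfy $\phi_x\leq\gamma_x$, and mass may accumulate at $x$ at a cost $\log(\gamma_x/\phi_x)$ per particle.

Our second main result determines the range of validity of the formula of \cite{GH}. For rates bounded away from zero, it holds if and only if $(g_x(1)\cdots g_x(k))^{1/k}\to\infty$ at every site (Theorem \ref{thsharp}). Our third result concerns the current through a cutset, which in \cite{GH} fluctuates like the current through one effective edge. We give two explicit conditions under which this remains true. If exactly one of them is violated the reduction fails, and we determine the sign of the error (Proposition \ref{propcut}).

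The proofs rest on time reversal and do not use the level 2.5 principle. It is classical that the time reversal of a stationary network of this type is another such network \cite{Kelly}. The idea that long queues build up along reversed fluid trajectories of the latter is due to \cite{AHT}; see also \cite{MR,P19}. We must prescribe both the time horizon and the flow on every edge, so we replace the stationary reversal by a reversed network built from the prescribed flow. With the right choice, the same change of measure gives the upper and the lower bound.

Two cases are not solved here. One is that of random initial conditions with exponential tails, which can change the rate functional \cite{HRS2}. The other is that of bounded rates exceeding their limit, such as $g(k)=1+b/k$. For these we prove our formula for flows that do not saturate the sites in question, and we show that it can fail for larger flows.

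\smallskip

The plan of the paper is the following.

Section \ref{secmodel} defines the model and the assumptions on the rates.

Section \ref{secresults} states the LDP for flows and deduces the one for currents.

Section \ref{secproof} proves the LDP for flows.

Section \ref{secsharp} examines the sharpness of the assumptions.

Section \ref{seccut} treats the generating function and the current through a cutset.

The two appendices contain the proofs of auxiliary estimates.

\section{Boundary-driven zero-range process}\label{secmodel}

\subsection{Model definition}
Let $(V,E)$ be a finite directed graph without loops, where $V$ is the disjoint union of a set $\Omega$ of internal sites and a set $\partial\Omega$ of boundary sites. No edge joins two boundary sites, and every internal site lies on a directed path that starts and ends in $\partial\Omega$. We fix weights $c(x,y)>0$ for $(x,y)\in E$, set $c(x,y)=0$ otherwise, and write $c_x:=\sum_yc(x,y)$.

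Each $x\in\partial\Omega$ has an intensity $\lambda_x>0$. Each $x\in\Omega$ has a function $g_x$ on $\mathbb N_0=\{0,1,\dots\}$ with $g_x(0)=0$ and $g_x(k)>0$ for $k\geq1$. Configurations are elements $\eta\in\mathbb N_0^\Omega$, and $\delta_x$ is the configuration with a single particle at $x$. For $x\in\partial\Omega$ we use the conventions $\delta_x:=0$ and $g_x(\eta(x)):=\lambda_x$. The generator is
\begin{equation}\label{gen}
\mathcal Lf(\eta)=\sum_{(x,y)\in E}g_x(\eta(x))\,c(x,y)\big[f(\eta-\delta_x+\delta_y)-f(\eta)\big]\,,
\end{equation}
and each jump is recorded together with the edge that it uses. Injections form a Poisson process and the rates are bounded when the number of particles is bounded, so there is no explosion. We write $\mathbb P_\eta$ and $\mathbb E_\eta$ for the law of the process $(\eta_t)_{t\geq0}$ started from $\eta$ and the corresponding expectation. The symbol $|\cdot|$ denotes the $\ell^1$ norm.

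\subsection{Invariant measures and saturation levels}
For $x\in\Omega$ let $p(x,y):=c(x,y)/c_x$. The random walk with these transition probabilities is absorbed in $\partial\Omega$, so the restriction of $p$ to $\Omega\times\Omega$ has spectral radius smaller than one. The balance equations
\begin{equation}\label{balance}
c_x\psi_x=\sum_{y\in V}\psi_y\,c(y,x)\,,\qquad x\in\Omega\,,
\end{equation}
therefore have a unique solution for given values on $\partial\Omega$. We call $\bar\phi$ the solution with boundary values $\lambda$; it is strictly positive. With $g_x(k)!:=g_x(1)\cdots g_x(k)$ and $g_x(0)!:=1$, we set
\begin{equation}
W(\eta):=\prod_{x\in\Omega}\frac1{g_x(\eta(x))!}\,,\qquad
\nu(\eta):=W(\eta)\prod_{x\in\Omega}\bar\phi_x^{\,\eta(x)}\,.
\end{equation}
When $\nu$ is summable it is proportional to the usual product invariant measure \cite{EH}. We never require summability.

We use two assumptions on the rates.
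\begin{itemize}
\item[(G1)] For each $x\in\Omega$ we have $\inf_{k\geq1}g_x(k)>0$. Moreover, either $g_x(k)$ converges to a finite limit $\gamma_x$, or $(g_x(k)!)^{1/k}\to+\infty$, in which case we set $\gamma_x:=+\infty$.
\item[(G2)] For each $x\in\Omega$ and each $k$ we have $g_x(k)\leq\gamma_x$.
\end{itemize}
Both hold if every $g_x$ is non-decreasing or tends to infinity, however slowly. The condition $(g_x(k)!)^{1/k}\to+\infty$ says that the partition function $Z_x(z):=\sum_kz^k/g_x(k)!$ is entire.

\section{Flow and current fluctuations}\label{secresults}

\subsection{Empirical flow}
A flow is an element $q\in[0,\infty)^E$. For $x\in V$ we write
\[
\qin(x):=\sum_yq(y,x)\,,\qquad \qout(x):=\sum_yq(x,y)\,,\qquad m_q(x):=\qin(x)-\qout(x)\,,
\]
where $q$ is extended by zero outside $E$. Let $Q_T(x,y)$ be the number of jumps along $(x,y)$ during $[0,T]$, and let $q_T:=Q_T/T$ be the empirical flow. Conservation of mass reads
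\begin{equation}\label{mass}
\eta_T(x)=\eta_0(x)+m_{Q_T}(x)\,,\qquad x\in\Omega\,.
\end{equation}
Thus $m_q(x)$ is the mass per unit time that the flow $q$ leaves at $x$.

\subsection{Large deviations for the flow}
The sets of admissible flows and of admissible potentials are
\begin{align*}
\mathcal D&:=\big\{q\in[0,\infty)^E:\ m_q\geq0\text{ on }\Omega,\ m_q(x)=0\text{ if }\gamma_x=+\infty\big\}\,,\\
\mathcal P&:=\big\{\phi\in(0,\infty)^V:\ \phi_x=\lambda_x\text{ on }\partial\Omega,\ \phi_x\leq\gamma_x\text{ on }\Omega\big\}\,.
\end{align*}
Let $\Psi(a,b):=a\log(a/b)-a+b$ be the Poisson cost, with $\Psi(0,b):=b$ and $\Psi(a,0):=+\infty$ for $a>0$. For $q\in\mathcal D$ and $\phi\in\mathcal P$ we define, with the convention $0\cdot\infty=0$,
\begin{equation}\label{defJ}
J(q,\phi):=\sum_{(x,y)\in E}\Psi\big(q(x,y),\phi_xc(x,y)\big)+\sum_{x\in\Omega}m_q(x)\log\frac{\gamma_x}{\phi_x}\,.
\end{equation}

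\begin{theorem}\label{thflow}
Assume \emph{(G1)} and \emph{(G2)} and fix a configuration $\eta$. Under $\mathbb P_\eta$ the empirical flow $q_T$ satisfies an LDP with speed $T$ and good convex rate functional
\begin{equation}\label{defI}
I(q):=\begin{cases}\inf_{\phi\in\mathcal P}J(q,\phi)&\text{if }q\in\mathcal D\,,\\ +\infty&\text{otherwise}\,.\end{cases}
\end{equation}
The infimum is obtained at
\begin{equation}\label{phiq}
\phi^q_x:=\min\Big\{\frac{\qin(x)}{c_x},\gamma_x\Big\}\,,\qquad x\in\Omega\,,
\end{equation}
understood as a limit when $\qin(x)=0$.

If only \emph{(G1)} is assumed, the local estimate
\begin{multline}\label{local}
\lim_{\delta\downarrow0}\liminf_{T\to\infty}\frac1T\log\mathbb P_\eta(|q_T-q|<\delta)\\
=\lim_{\delta\downarrow0}\limsup_{T\to\infty}\frac1T\log\mathbb P_\eta(|q_T-q|<\delta)=-I(q)
\end{multline}
still holds for every flow $q$ such that $\qin(x)\leq c_x\gamma_x$ at each site $x$ that violates \emph{(G2)}.
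\end{theorem}

The proof is in Section \ref{secproof}.

\begin{remark}
By \eqref{phiq} no optimization is left in $I$. Consider for instance the totally asymmetric chain $0\to1\to\dots\to N+1$ with unit weights and finite saturation levels, and write $q_x:=q(x,x+1)$. Then $I$ is finite exactly when $q_0\geq q_1\geq\dots\geq q_N$, and in that case
\[
I(q)=\Psi(q_0,\lambda_0)+\sum_{x=1}^N\Big[\Psi(q_x,q_{x-1}\wedge\gamma_x)+(q_{x-1}-q_x)\log\frac{\gamma_x}{q_{x-1}\wedge\gamma_x}\Big]\,.
\]
\end{remark}

\subsection{Contraction to the current}
Let $\mathcal E$ be the set of unoriented edges. A current is an antisymmetric function $j(x,y)=-j(y,x)$, $\{x,y\}\in\mathcal E$, and its divergence is $\nabla\cdot j(x):=\sum_yj(x,y)$. The current of a flow $q$ is $j_q(x,y):=q(x,y)-q(y,x)$, so that $\nabla\cdot j_q=-m_q$. The empirical current is $j_T:=j_{q_T}$. As in \cite{GH}, the cost of one edge is the rate function of a difference of two Poisson processes,
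\begin{align}
\Gamma_{a,b}(j)&:=\inf\big\{\Psi(q^+,a)+\Psi(q^-,b):\ q^\pm\geq0,\ q^+-q^-=j\big\}\notag\\
&\phantom{:}=\sup_{s\in\mathbb R}\big\{sj-a(e^s-1)-b(e^{-s}-1)\big\}\,.\label{gamma}
\end{align}
When it is finite, the infimum is attained at $q^\pm=\frac12\big(\sqrt{j^2+4ab}\pm j\big)$.

\begin{theorem}\label{thcurrent}
Assume \emph{(G1)} and \emph{(G2)} and fix $\eta$. Under $\mathbb P_\eta$ the empirical current satisfies an LDP with speed $T$ and a good convex rate functional $\mathcal R$. If $\nabla\cdot j\leq0$ on $\Omega$, with equality wherever $\gamma_x=+\infty$, then
\begin{equation}\label{defR}
\mathcal R(j)=\inf_{\phi\in\mathcal P}\Big\{\sum_{\{x,y\}\in\mathcal E}\Gamma_{\phi_xc(x,y),\phi_yc(y,x)}\big(j(x,y)\big)-\sum_{x\in\Omega}\nabla\cdot j(x)\log\frac{\gamma_x}{\phi_x}\Big\}\,.
\end{equation}
Otherwise $\mathcal R(j)=+\infty$. When $\mathcal R(j)$ is finite, $\phi\in\mathcal P$ is a minimizer in \eqref{defR} if and only if, for all $x\in\Omega$,
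\begin{equation}\label{obstacle}
\phi_x=\min\Big\{\gamma_x,\ \frac1{2c_x}\sum_{y:\{x,y\}\in\mathcal E}\Big(\sqrt{j(x,y)^2+4\phi_x\phi_yc(x,y)c(y,x)}-j(x,y)\Big)\Big\}\,.
\end{equation}
\end{theorem}

\begin{proof}
The map $q\mapsto j_q$ is linear, so the contraction principle gives an LDP with the good convex rate functional $\inf\{I(q):j_q=j\}$. The constraint $q\in\mathcal D$ and the last sum in \eqref{defJ} depend on $q$ only through $j_q$. Exchanging the infima over $q$ and $\phi$ and minimizing edge by edge gives \eqref{defR}.

The function in braces in \eqref{defR} is differentiable in $\phi$. It is convex in $\phi$ because $\Psi$ is jointly convex and $\nabla\cdot j\leq0$. Let $q^\pm(x,y)$ be the optimal values on the edge $\{x,y\}$ oriented from $x$ to $y$. Since $a\,\partial_a\Gamma_{a,b}(j)=a-q^+$, the derivative with respect to $\phi_x$ is
\[
\frac1{\phi_x}\Big(c_x\phi_x-\sum_yq^+(x,y)+\nabla\cdot j(x)\Big)=\frac1{\phi_x}\Big(c_x\phi_x-\sum_yq^-(x,y)\Big)\,.
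\]
A potential is a minimizer exactly when this derivative vanishes where $\phi_x<\gamma_x$ and is non-positive where $\phi_x=\gamma_x$. This is \eqref{obstacle}.
\end{proof}

We denote by $\mathcal R_\infty$ the functional obtained when all the $\gamma_x$ are infinite. It equals $+\infty$ unless $\nabla\cdot j=0$ on $\Omega$, and the last sum in \eqref{defR} is absent. This is the rate functional of \cite[Theorem 4.1]{GH}, and \eqref{obstacle} reduces to the equation given there for the optimal potential.

\section{The time-reversal argument}\label{secproof}

For $x\in\partial\Omega$ we may replace $c(x,y)$ by $\lambda_xc(x,y)$ and $\lambda_x$ by $1$. This changes neither the process nor $J$. \emph{In all the remaining proofs we therefore take $\lambda\equiv1$.}

\subsection{The backward form of the cost}
For any flow $q$ and any positive $\phi$ equal to $1$ on $\partial\Omega$, summation by parts gives
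\begin{equation}\label{parts}
\sum_{(x,y)\in E}q(x,y)\log\frac{\phi_y}{\phi_x}=\sum_{x\in\Omega}m_q(x)\log\phi_x\,.
\end{equation}
We can use this to move the potential from the tail of each edge to its head. For $q\in\mathcal D$ we get
\begin{equation}\label{backward}
J(q,\phi)=K(q,\phi)+\sum_{x\in\Omega}m_q(x)\log\gamma_x\,,
\end{equation}
where
\begin{equation}
K(q,\phi):=\sum_{(x,y)\in E}\Big[q(x,y)\log\frac{q(x,y)}{c(x,y)\phi_y}-q(x,y)\Big]+\sum_{x\in V}c_x\phi_x\,.
\end{equation}
The function $K$ is defined for all flows and is jointly convex. It depends on $\phi_x$, $x\in\Omega$, only through $c_x\phi_x-\qin(x)\log\phi_x$, whose infimum over $(0,\gamma_x]$ is obtained at \eqref{phiq}. Hence $H_\gamma(q):=\inf_{\phi\in\mathcal P}K(q,\phi)$ is convex and is given by
\begin{multline}\label{defH}
H_\gamma(q)=\sum_{(x,y)\in E}\Big[q(x,y)\log\frac{q(x,y)}{c(x,y)}-q(x,y)\Big]\\
+\sum_{x\in\partial\Omega}c_x+\sum_{x\in\Omega}\big[c_x\phi^q_x-\qin(x)\log\phi_x^q\big]\,.
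\end{multline}
This is a finite continuous function on $[0,\infty)^E$. On the closed convex cone $\mathcal D$ we have $I(q)=H_\gamma(q)+\sum_{x\in\Omega} m_q(x)\log\gamma_x$. It follows that $I$ is convex and lower semicontinuous, and that its restriction to $\mathcal D$ is continuous.

\subsection{The reversal identity}
Choose any weights $\hat c(y,x)>0$, $(x,y)\in E$, on the reversed graph, and put $\hat c_y:=\sum_x\hat c(y,x)$. The reversed graph satisfies the assumptions of Section \ref{secmodel}. Let $\hat{\mathbb P}_\xi$ be the law of the zero-range process with weights $\hat c$, the same functions $g_x$ and unit boundary intensities. For this process and for $(x,y)\in E$, let $\hat Q_T(x,y)$ be the number of jumps from $y$ to $x$ up to time $T$. We set
\[
A_T(x):=\int_0^Tg_x(\eta_t(x))\,dt\,,\qquad x\in V\,,
\]
so that $A_T(x)=T$ on $\partial\Omega$, and
\begin{equation}
Y_T:=\sum_{(x,y)\in E}\hat Q_T(x,y)\log\frac{c(x,y)}{\hat c(y,x)}+\sum_{x\in V}(\hat c_x-c_x)A_T(x)\,.
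\end{equation}

\begin{lemma}\label{lemrev}
For arbitrary rates, all configurations $\eta,\xi$ and every $B\subseteq\mathbb N_0^E$,
\begin{equation}\label{rev}
\mathbb P_\eta\big(Q_T\in B,\ \eta_T=\xi\big)=\frac{W(\xi)}{W(\eta)}\,\hat{\mathbb E}_\xi\big[e^{Y_T};\ \hat Q_T\in B,\ \eta_T=\eta\big]\,.
\end{equation}
\end{lemma}

\begin{proof}
Consider a path that visits $\eta=\zeta_0,\zeta_1,\dots,\zeta_n=\xi$, jumping along the edges $(x_i,y_i)$ at times $0<t_1<\dots<t_n<T$. Its density under $\mathbb P_\eta$ with respect to $dt_1\cdots dt_n$ is
\[
\prod_{i=1}^ng_{x_i}(\zeta_{i-1}(x_i))\,c(x_i,y_i)\ \exp\Big(-\sum_{x\in V}c_xA_T(x)\Big)\,.
\]
The reversed path jumps along $(y_i,x_i)$ at time $T-t_i$. It has the same $A_T$, and its $\hat Q_T$ is the $Q_T$ of the original path. Its density under $\hat{\mathbb P}_\xi$ is
\[
\prod_{i=1}^ng_{y_i}(\zeta_i(y_i))\,\hat c(y_i,x_i)\ \exp\Big(-\sum_{x\in V}\hat c_xA_T(x)\Big)\,.
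\]
Now
\[
W(\zeta_{i-1})\,g_{x_i}(\zeta_{i-1}(x_i))=W(\zeta_{i-1}-\delta_{x_i})=W(\zeta_i)\,g_{y_i}(\zeta_i(y_i))\,,
\]
also when $x_i$ or $y_i$ is a boundary site. The ratio of the two densities therefore telescopes to $e^{Y_T}W(\xi)/W(\eta)$. Reversal is a bijection of paths that preserves the Lebesgue measure on the jump times, and \eqref{rev} follows by integration.
\end{proof}

The classical choice is $\hat c(y,x)=\bar\phi_xc(x,y)/\bar\phi_y$. Then $\hat c_x=c_x$ on $\Omega$ by \eqref{balance}. Since $\sum_{x\in V}(\hat c_x-c_x)\bar\phi_x=0$, the second sum in $Y_T$ vanishes. Evaluating the first sum by \eqref{parts}, we obtain for this choice
\begin{equation}\label{duality}
\mathbb P_\eta(\eta_T=\xi)=\frac{\nu(\xi)}{\nu(\eta)}\,\hat{\mathbb P}_\xi(\eta_T=\eta)\leq\frac{\nu(\xi)}{\nu(\eta)}\,.
\end{equation}

The choice adapted to a strictly positive flow $q$ is
\begin{equation}\label{choice}
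\hat c(y,x):=\frac{q(x,y)}{\phi_y}\,,\qquad (x,y)\in E\,,
\end{equation}
where $\phi$ is a positive function equal to $1$ on $\partial\Omega$. It gives
\begin{equation}\label{Yq}
Y_T=-\sum_{(x,y)\in E}\hat Q_T(x,y)\log\frac{q(x,y)}{c(x,y)\phi_y}+\sum_{x\in V}\Big(\frac{\qin(x)}{\phi_x}-c_x\Big)A_T(x)\,.
\end{equation}

\subsection{The upper bound}
Let $\bar\gamma_x:=\sup_kg_x(k)$, and let $H_{\bar\gamma}$ be the function \eqref{defH} with $\bar\gamma$ in place of $\gamma$. The next bound holds at every finite time and for arbitrary rates.

\begin{lemma}\label{lemupper}
Let $n\in\mathbb N_0^E$ be such that $\xi:=\eta+m_n$ is non-negative on $\Omega$. Then
\begin{equation}\label{finite}
\mathbb P_\eta(Q_T=n)\leq\frac{W(\xi)}{W(\eta)}\,e^{-TH_{\bar\gamma}(n/T)}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $q$ be a strictly positive flow and use \eqref{choice} with $\phi_x=\min\{\qin(x)/c_x,\bar\gamma_x\}$ on $\Omega$. At an internal site there are two possibilities. Either the coefficient of $A_T(x)$ in \eqref{Yq} vanishes, or it is positive and $\phi_x=\bar\gamma_x$, in which case $A_T(x)\leq T\phi_x$. At a boundary site $A_T(x)=T\phi_x$. On the event $\{\hat Q_T=n\}$ we therefore have
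\[
Y_T\leq-\sum_{(x,y)\in E}n(x,y)\log\frac{q(x,y)}{c(x,y)\phi_y}+T\sum_{x\in V}\big(\qin(x)-c_x\phi_x\big)\,.
\]
Insert this deterministic bound in \eqref{rev}, recalling that $Q_T=n$ forces $\eta_T=\xi$. Now take $q(x,y)=n(x,y)/T+\epsilon$ and let $\epsilon\downarrow0$. The right-hand side of the last display tends to $-TH_{\bar\gamma}(n/T)$.
\end{proof}

Assume (G1) and fix a flow $q$. If $m_q(x)<0$ for some $x\in\Omega$, then by \eqref{mass} the event $\{|q_T-q|<\delta\}$ is empty for small $\delta$ and large $T$. Suppose next that $m_q\geq0$ on $\Omega$. The event involves polynomially many values $n$ of $Q_T$, and for each of them $|\xi(x)-Tm_q(x)|\leq\delta T+\eta(x)$. If $\gamma_x$ is finite, then $\log g_x(k)!=k\log\gamma_x+o(k)$. If $\gamma_x$ is infinite, then for every $L>0$ there is $C_L$ such that $\log g_x(k)!\geq Lk-C_L$ for all $k$. Summing \eqref{finite} and using the continuity of $H_{\bar\gamma}$, we find
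\begin{multline}\label{upper}
\lim_{\delta\downarrow0}\limsup_{T\to\infty}\frac1T\log\mathbb P_\eta(|q_T-q|<\delta)\\
\leq\begin{cases}-H_{\bar\gamma}(q)-\sum_{x\in\Omega}m_q(x)\log\gamma_x&\text{if }q\in\mathcal D\,,\\ -\infty&\text{otherwise}\,.\end{cases}
\end{multline}
We always have $\bar\gamma_x\geq\gamma_x$, with strict inequality exactly at the sites that violate (G2). If $\qin(x)\leq c_x\gamma_x$ at these sites, then $H_{\bar\gamma}(q)=H_\gamma(q)$ and the right-hand side of \eqref{upper} is $-I(q)$.

\subsection{The lower bound}
We need two lemmas. They are stated for a general network, so they apply to the reversed networks as well.

\begin{lemma}\label{lemapriori}
\emph{(i)} There are $\theta,C>0$ such that $\mathbb E_\zeta e^{\theta|Q_t|}\leq e^{C(t+|\zeta|)}$ for all $\zeta$ and $t$.

\emph{(ii)} Suppose that $\inf_{k\geq1}g_x(k)>0$ for all $x\in\Omega$, and fix $\eta$. There is $C\geq1$ such that
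\[
\mathbb P_\zeta\big(\eta_t=\eta,\ |Q_t|\leq t\big)\geq e^{-Ct}\qquad\text{for all }\zeta\text{ and all }t\geq C(|\zeta|+1)\,.
\]
\end{lemma}

\begin{lemma}\label{lemdrain}\textbf{[Draining lemma]}
Assume \emph{(G1)}. Let $\phi\in\mathcal P$, let $q(x,y):=\phi_xc(x,y)$, and let $a(x):=-m_q(x)$ for $x\in\Omega$. Suppose that $a\geq0$, and that $a(x)=0$ whenever $\gamma_x=+\infty$. Start the process from $\lfloor Ta\rfloor$. Then, in probability as $T\to\infty$,
\[
Q_T/T\to q\,,\qquad A_T/T\to\phi\,,\qquad|\eta_T|/T\to0\,.
\]
\end{lemma}

The proofs are in Appendices \ref{appA} and \ref{appB}. In Lemma \ref{lemdrain} different sites may empty at different times, so the flow is in general not constant in time. Only its total over $[0,T]$ is identified, and this is all that we use.

Assume (G1) and let $q\in\mathcal D$ be strictly positive. Use the weights \eqref{choice} with $\phi=\phi^q$, and note that $\hat c_x\geq c_x$ on $\Omega$. Fix $\epsilon\in(0,1)$, and put $T':=(1-\epsilon)T$ and $\xi:=\lfloor T'm_q\rfloor$. Below, $C$ denotes constants that depend on neither $\epsilon$ nor $T$.

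Since $\phi_y\hat c(y,x)=q(x,y)$, the reversed network satisfies the hypotheses of Lemma \ref{lemdrain} with $a=m_q$. Hence there is an event, determined by the path up to time $T'$ and of $\hat{\mathbb P}_\xi$-probability tending to one, on which
\[
\hat Q_{T'}=T'q+o(T)\,,\qquad A_{T'}=T'\phi+o(T)\,,\qquad|\eta_{T'}|=o(T)\,,
\]
with deterministic error bounds. On this event \eqref{Yq} gives $Y_{T'}=-T'H_\gamma(q)+o(T)$.

Condition on this event and apply the Markov property and Lemma \ref{lemapriori}(ii). For large $T$, with probability at least $e^{-C\epsilon T}$ the reversed process makes at most $\epsilon T$ further jumps and is in $\eta$ at time $T$. In that case $|\hat Q_T/T-q|\leq C\epsilon$. Moreover $Y_T-Y_{T'}\geq-C\epsilon T$, because the coefficients $\hat c_x-c_x$ of the internal sites are non-negative.

Finally, $\xi$ is supported on the sites with finite $\gamma_x$, so
\[
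\log W(\xi)=-T'\sum_{x\in\Omega}m_q(x)\log\gamma_x+o(T)\,.
\]
Lemma \ref{lemrev} now yields
\[
\liminf_{T\to\infty}\frac1T\log\mathbb P_\eta(|q_T-q|\leq C\epsilon)\geq-(1-\epsilon)I(q)-C\epsilon\,.
\]
Letting $\epsilon\downarrow0$ we obtain, for every $\delta>0$,
\begin{equation}\label{lower}
\liminf_{T\to\infty}\frac1T\log\mathbb P_\eta(|q_T-q|<\delta)\geq-I(q)\,.
\end{equation}

The flow $\bar q(x,y):=\bar\phi_xc(x,y)$ is strictly positive and has $m_{\bar q}=0$ on $\Omega$. Every $q\in\mathcal D$ is thus the limit of the strictly positive flows $q+\epsilon\bar q\in\mathcal D$. Since $I$ is continuous on $\mathcal D$, the bound \eqref{lower} extends to all of $\mathcal D$. Outside $\mathcal D$ it is trivial.

\begin{proof}[Proof of Theorem \ref{thflow}]
Convexity and \eqref{phiq} were shown after \eqref{backward}. The bounds \eqref{upper} and \eqref{lower} give \eqref{local}, and under (G2) they give it for every flow. The lower bound for open sets follows, and so does the upper bound for compact sets, by a finite covering. Lemma \ref{lemapriori}(i) gives exponential tightness. The upper bound therefore holds for closed sets and $I$ is good \cite[Lemma 1.2.18]{DZ}.
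\end{proof}

\section{Sharpness of the assumptions}\label{secsharp}

\subsection{The interaction-independent case}
The following criterion needs no monotonicity or regularity of the rates.

\begin{theorem}\label{thsharp}
Suppose that $\inf_{k\geq1}g_x(k)>0$ for all $x\in\Omega$, and fix $\eta$. Under $\mathbb P_\eta$ the empirical current satisfies the LDP with rate functional $\mathcal R_\infty$ if and only if every partition function $Z_x$ is entire.
\end{theorem}

\begin{proof}
If every $Z_x$ is entire, then (G1) and (G2) hold with $\gamma\equiv+\infty$ and Theorem \ref{thcurrent} applies.

Suppose that some $Z_x$ is not entire. Then there are $L<\infty$ and $k_i\to\infty$ with $g_x(k_i)!\leq L^{k_i}$. Let $C$ be the constant of Lemma \ref{lemapriori}(ii) for the reversed network in \eqref{duality}, and set $T_i:=C(k_i+1)$. The identity in \eqref{duality} gives
\[
\mathbb P_\eta(\eta_{T_i}=k_i\delta_x)\geq\frac{(\bar\phi_x/L)^{k_i}}{\nu(\eta)}\,e^{-CT_i}\geq e^{-C'T_i}
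\]
for some finite $C'$. By \eqref{mass}, for large $i$ this event implies that $j_{T_i}$ belongs to the closed set $\{j:\nabla\cdot j(x)\leq-1/(2C)\}$. On this set $\mathcal R_\infty=+\infty$, so the large deviation upper bound fails.
\end{proof}

\subsection{Rates that exceed their limit}
Assumption (G2) cannot simply be removed from the first part of Theorem \ref{thflow}. A site that works faster at low occupation can carry a large flow more cheaply by keeping its occupation bounded.

\begin{proposition}
Let $\Omega=\{1\}$, $\partial\Omega=\{0,2\}$ and $E=\{(0,1),(1,2)\}$, with unit weights and intensities. Let $g_1(k)=1+b/k$ for $k\geq1$, where $b>0$, and start from the empty configuration. Then \eqref{local} fails at the flow $q=(s,s)$ for all large $s$.
\end{proposition}

\begin{proof}
Here $\gamma_1=1$ and $I(q)=2s\log s-2s+2$ for $s\geq1$. Choose an integer $M$ so large that $\rho:=(1+b/M)\cos^2\frac{\pi}{M+2}>1$, and let $n:=\lfloor sT\rfloor$. The adjacency matrix of the path $\{0,\dots,M\}$ has largest eigenvalue $2\cos\frac\pi{M+2}$, with a positive eigenvector. So there are at least $C_M(2\cos\frac\pi{M+2})^{2n}$ admissible sequences of $n$ injections and $n$ exits along which the occupation stays at most $M$, where $C_M>0$. Each of them is the sequence of jumps in $[0,T]$ with probability at least $(1+b/M)^ne^{-(2+b)T}T^{2n}/(2n)!$. By Stirling's formula,
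\[
\liminf_{T\to\infty}\frac1T\log\mathbb P_0\big(Q_T=(n,n)\big)\geq-I(q)+s\log\rho-b\,.
\]
This exceeds $-I(q)$ as soon as $s\log\rho>b$.
\end{proof}

\section{Generating function and large deviations across a cutset}\label{seccut}

Throughout this section we assume (G1) and (G2).

\subsection{The generating function}
The spectral approach of \cite{CCGT,HRS,RH} aims at the scaled cumulant generating function. For bounded rates we can compute it for every value of the conjugate variables.

\begin{proposition}
Suppose that all the $\gamma_x$ are finite. For $h\in\mathbb R^E$ and $\psi\in\mathcal P$ put $\sigma_y:=\sum_x\psi_xc(x,y)e^{h(x,y)}$. Then
\begin{multline}\label{scgf}
\lim_{T\to\infty}\frac1T\log\mathbb E_\eta\,e^{h\cdot Q_T}\\
=\min_{\psi\in\mathcal P}\Big\{\sum_{y\in\partial\Omega}(\sigma_y-\lambda_yc_y)+\sum_{y\in\Omega}\gamma_y\max\Big\{\frac{\sigma_y}{\psi_y}-c_y,\,0\Big\}\Big\}\,.
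\end{multline}
\end{proposition}

The function to be minimized is convex in $\log\psi$.

\begin{proof}
The variable $|Q_T|$ is dominated by a Poisson variable with mean of order $T$. By Varadhan's lemma \cite[Theorem 4.3.1]{DZ}, the limit is finite and equals $\sup_q\{h\cdot q-I(q)\}$. This is the maximum of a finite concave function on $[0,\infty)^E$ under the linear constraints $m_q(x)\geq0$, $x\in\Omega$. The strictly positive flow $\bar q$ satisfies them, so Lagrange multipliers exist and there is no duality gap \cite[Theorem 28.2]{Rock}. Writing the non-negative multipliers as $\log(\gamma_x/\psi_x)$ and using \eqref{backward}, we find that the limit equals
\[
\min_{\psi\in\mathcal P}\ \sup_{\phi\in\mathcal P}\ \sup_{q\geq0}\Big\{h\cdot q-K(q,\phi)-\sum_{x\in\Omega}m_q(x)\log\psi_x\Big\}\,.
\]
By \eqref{parts} the supremum over $q$ can be taken edge by edge, and it equals $\sum_{y\in V}\phi_y(\sigma_y/\psi_y-c_y)$. The supremum over $\phi$ then gives \eqref{scgf}.
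\end{proof}

\subsection{The effective edge}
Split $V$ into two disjoint sets $V^L$ and $V^R$, and let $\mathcal C$ be the cutset of the edges joining them. The flux of a flow across $\mathcal C$ is
\[
j_q(\mathcal C):=\sum_{x\in V^L,\,y\in V^R}\big(q(x,y)-q(y,x)\big)=\sum_{x\in V^R}m_q(x)\,.
\]
By contraction, the empirical flux satisfies an LDP with the good rate function $\mathcal F(i):=\inf\{I(q):j_q(\mathcal C)=i\}$.

Write $\partial^L:=\partial\Omega\cap V^L$ and $\partial^R:=\partial\Omega\cap V^R$. Let $w_x$ be the probability that the random walk $p$ started from $x$ is absorbed in $\partial^R$, with $w=0$ on $\partial^L$ and $w=1$ on $\partial^R$. The two effective rates are
\[
\alpha:=\sum_{x\in\partial^L}\sum_y\lambda_xc(x,y)w_y\,,\qquad
\beta:=\sum_{x\in\partial^R}\sum_y\lambda_xc(x,y)(1-w_y)\,,
\]
and we assume that both are positive. For superlinear rates it is shown in \cite[Section 8]{GH} that $\mathcal F=\Gamma_{\alpha,\beta}$.

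Let $\phi^L$ be the solution of \eqref{balance} equal to $\lambda$ on $\partial^L$ and to $0$ on $\partial^R$, and let $\phi^R:=\bar\phi-\phi^L$. We parametrize the flux by $i(s):=\alpha e^s-\beta e^{-s}$, $s\in\mathbb R$, and set
\[
\psi_x:=\phi^L_x+e^{-s}\phi^R_x\,,\qquad v_x:=1-w_x+e^sw_x\,,\qquad
\chi_x:=\begin{cases}\psi_x&x\in V^L\,,\\ e^s\psi_x&x\in V^R\,.\end{cases}
\]
The two relevant conditions are
\begin{align}
\psi_xv_x&\leq\gamma_x\qquad\text{for all }x\in\Omega\,,\label{nosat}\\
\chi_x&\leq\gamma_x\qquad\text{for all }x\in\Omega\,.\label{nocond}
\end{align}
As the proof will show, the first says that the optimal potential for independent particles respects the saturation levels. The second says that nothing is gained by leaving mass in the system.

\begin{proposition}\label{propcut}
Let $s\in\mathbb R$ and $i=i(s)$.
\begin{itemize}
\item[(i)] If \eqref{nosat} and \eqref{nocond} both hold, then $\mathcal F(i)=\Gamma_{\alpha,\beta}(i)$.
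\item[(ii)] If \eqref{nocond} holds and \eqref{nosat} fails, then $\mathcal F(i)>\Gamma_{\alpha,\beta}(i)$.
\item[(iii)] If \eqref{nosat} holds and \eqref{nocond} fails, then $\mathcal F(i)<\Gamma_{\alpha,\beta}(i)$.
\end{itemize}
\end{proposition}

\begin{proof}
Recall that $\lambda\equiv1$, so that $\chi=\psi v=1$ on $\partial\Omega$. If $\psi'$ solves \eqref{balance} and $v'$ is $p$-harmonic in $\Omega$, then $\psi'_xc(x,y)v'_y$ is divergence-free in $\Omega$. Apply this with $\psi'\in\{\phi^L,\phi^R\}$ and $v'\in\{w,1-w\}$. It follows that the flow $\phi^L_xc(x,y)$ carries the amount $\alpha$ into $\partial^R$ and the amount $\sum_{x\in\partial^L}c_x-\alpha$ into $\partial^L$. The symmetric statement holds for $\phi^R$ and $\beta$. Therefore
\begin{equation}\label{bdry}
\sum_{y\in\partial\Omega}\Big(\frac1{\psi_y}\sum_x\psi_xc(x,y)-c_y\Big)=\alpha(e^s-1)+\beta(e^{-s}-1)\,.
\end{equation}
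The same balance shows that the strictly positive flow $q^s(x,y):=\psi_xc(x,y)v_y$, which has $m_{q^s}=0$ on $\Omega$, has flux $i$.

Let $q\in\mathcal D$ have flux $i$, let $\phi\in\mathcal P$, and put $u:=\phi/\psi$. The term of $K(q,\phi)$ belonging to the edge $(x,y)$ equals
\[
\Psi\big(q(x,y),\psi_xc(x,y)u_y\big)-\psi_xc(x,y)u_y+q(x,y)\log\frac{\psi_x}{\psi_y}\,.
\]
The last terms sum to $-\sum_{x\in V}m_q(x)\log\psi_x=si-\sum_{x\in\Omega}m_q(x)\log\chi_x$. By \eqref{balance}, the middle terms together with $\sum_{x\in V}c_x\phi_x$ sum to the negative of \eqref{bdry}. The supremum in \eqref{gamma} for $\Gamma_{\alpha,\beta}(i)$ is attained at $s$, so \eqref{backward} becomes
\begin{equation}\label{gap}
J(q,\phi)=\Gamma_{\alpha,\beta}(i)+\sum_{(x,y)\in E}\Psi\big(q(x,y),\psi_xc(x,y)u_y\big)+\sum_{x\in\Omega}m_q(x)\log\frac{\gamma_x}{\chi_x}\,.
\end{equation}
By continuity this holds also for $\phi=\phi^q$, with $I(q)$ on the left.

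(i) Under \eqref{nocond} both sums in \eqref{gap} are non-negative. Under \eqref{nosat} the potential $\phi=\psi v$ is admissible, and with $q=q^s$ both sums vanish.

(ii) Again $\mathcal F(i)\geq\Gamma_{\alpha,\beta}(i)$. Suppose that equality holds, and let $q$ be a minimizer. By \eqref{gap} we have $q(x,y)=\psi_xc(x,y)u_y$ with $u=\phi^q/\psi$. Then
\[
0\leq m_q(x)=\psi_x\sum_yc(x,y)(u_x-u_y)\,,\qquad x\in\Omega\,.
\]
Thus $u$ is superharmonic, and it agrees with the harmonic function $v$ on $\partial\Omega$. The maximum principle gives $u\geq v$. Hence $\psi v\leq\phi^q\leq\gamma$ on $\Omega$, which is \eqref{nosat}, a contradiction.

(iii) Let $z\in\Omega$ satisfy $\chi_z>\gamma_z$. Take the unit flow along a directed path from $\partial\Omega$ to $z$. Add a real multiple of the unit flow along a directed path from $\partial^L$ to $\partial^R$, chosen so that the sum $r$ has zero flux. Then $m_r=\delta_z$ on $\Omega$. For small $\epsilon>0$ the flow $q^s+\epsilon r$ belongs to $\mathcal D$ and has flux $i$. With $\phi=\psi v$, the first sum in \eqref{gap} is $O(\epsilon^2)$ and the second is $\epsilon\log(\gamma_z/\chi_z)<0$.
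\end{proof}

\begin{remark}
The functions $\psi_xv_x$ and $\chi_x$ are convex in $s$ and equal $\bar\phi_x$ at $s=0$. If $\bar\phi_x<\gamma_x$ for all $x\in\Omega$, case (i) therefore holds on a closed interval with the typical flux $\alpha-\beta$ in its interior. For a given splitting of the reservoirs, only \eqref{nocond} depends on the position of the cutset. For the input current of the one-site model with $g(k)=1$, $k\geq1$, the two endpoints are the transition values $\lambda_1$ and $\lambda_2$ of \cite[Table 1]{RH}, where the conjugate variable is $-s$.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lemapriori}}\label{appA}

(i) This is a martingale version of the comparison with independent walkers in \cite[Appendix A]{GH}. For $x\in\Omega$, let $u_x$ be the expectation of $e^{\theta N}$, where $N$ is the number of steps that the walk $p$ started from $x$ makes until absorption. Let $u=1$ on $\partial\Omega$. For small $\theta>0$ we have $1\leq u_x<\infty$ and $\sum_yc(x,y)(e^\theta u_y-u_x)=0$ on $\Omega$. Put
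\[
\kappa:=\sum_{x\in\partial\Omega}\sum_yc(x,y)(e^\theta u_y-1)\,,\qquad
X_t:=e^{\theta|Q_t|-\kappa t}\prod_{x\in\Omega}u_x^{\eta_t(x)}\,.
\]
A jump along $(x,y)$ multiplies $X$ by $e^\theta u_y/u_x$. Hence $X$ is a positive local martingale, and so a supermartingale. This gives $\mathbb E_\zeta e^{\theta|Q_t|}\leq e^{\kappa t}(\max_xu_x)^{|\zeta|}$.

\smallskip

(ii) Consider first the process started from $\zeta$ with the injections suppressed. Let $N'$ be its total number of jumps and $\tau$ the time at which it becomes empty. The argument above, now with $\kappa=0$, and Jensen's inequality give $\mathbb EN'\leq C_1|\zeta|$. Before $\tau$ the total jump rate is at least $\rho_0:=\min_{x\in\Omega}c_x\inf_{k\geq1}g_x(k)>0$, so $\rho_0\,\mathbb E\tau\leq\mathbb EN'$. By Markov's inequality, with probability at least $1/2$ we have both $N'\leq4C_1|\zeta|$ and $\tau\leq4C_1|\zeta|/\rho_0$.

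The configuration $\eta$ can be built from the empty one by bringing in its particles one at a time. So there are $n_0\in\mathbb N_0$ and $p_0>0$ with $\mathbb P_0(\eta_1=\eta,\,|Q_1|\leq n_0)\geq p_0$.

Let $\kappa_0:=\sum_{x\in\partial\Omega}c_x$. With probability $e^{-\kappa_0(t-1)}$ there is no injection in $[0,t-1]$, and conditionally on this the process evolves there as the one with injections suppressed. If $t-1\geq4C_1|\zeta|/\rho_0$ and $t\geq4C_1|\zeta|+n_0$, the Markov property at time $t-1$ gives
\[
\mathbb P_\zeta\big(\eta_t=\eta,\ |Q_t|\leq t\big)\geq\tfrac12\,p_0\,e^{-\kappa_0(t-1)}\,.
\]
The claim follows by taking $C$ large. \qed

\section{Proof of Lemma \ref{lemdrain}}\label{appB}

For rates that are constant on $k\geq1$ this is a fluid limit of the kind studied in \cite{CM}. We give a direct proof that covers all of (G1). Write $\xi:=\lfloor Ta\rfloor$. In this appendix $o(T)$ denotes a random term whose supremum over $t\in[0,T]$, divided by $T$, tends to zero in $\mathbb P_\xi$-probability.

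\smallskip

\emph{Step 1: if $\gamma_x=+\infty$, then $\eta_t(x)=o(T)$.} By Lemma \ref{lemapriori}(i) there is $L$ such that $\sup_{t\leq T}|\eta_t|\leq LT$ with probability tending to one. Since $\xi$ is supported on sites with bounded rates, $\nu(\xi)\geq e^{-CT}$. Since all rates are bounded below, $\nu(\zeta)\leq e^{CT}/g_x(\zeta(x))!$ whenever $|\zeta|\leq LT$. There are polynomially many such $\zeta$, so \eqref{duality} gives, for $T\geq1$ and all $t$ and $k$,
\[
\mathbb P_\xi\big(\eta_t(x)=k,\ |\eta_t|\leq LT\big)\leq\frac{e^{C'T}}{g_x(k)!}\,.
\]
Fix $\epsilon>0$ and let $l:=\lceil\epsilon T\rceil$. If $\eta_t(x)\geq l$ for some $t\leq T$, then either $\eta_T(x)\geq l$, or at some time a particle leaves $x$ while $x$ holds exactly $l$ particles. Such jumps occur at rate $c_xg_x(l)$. Bounding the probability of the second alternative by the expected number of these jumps, we get
\[
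\mathbb P_\xi\Big(\sup_{t\leq T}\eta_t(x)\geq l,\ \sup_{t\leq T}|\eta_t|\leq LT\Big)\leq e^{C'T}\Big(\sum_{k\geq l}\frac1{g_x(k)!}+\frac{Tc_x}{g_x(l-1)!}\Big)\,.
\]
The right-hand side tends to zero because $(g_x(k)!)^{1/k}\to\infty$.

\smallskip

\emph{Step 2: mass balance.} The process $Q_t(x,y)-c(x,y)A_t(x)$ is a martingale. Its variance at time $T$ is $\mathbb E_\xi Q_T(x,y)$, which is $O(T)$ by Lemma \ref{lemapriori}(i). Doob's inequality gives
\begin{equation}\label{mart}
Q_t(x,y)=c(x,y)A_t(x)+o(T)\,.
\end{equation}
Define the deficit $d_t(x):=c_x\big(t\phi_x-A_t(x)\big)$, which vanishes on $\partial\Omega$. We insert \eqref{mart} in \eqref{mass} and use $\sum_y\phi_yc(y,x)-c_x\phi_x=-a(x)$. For $x\in\Omega$ this gives
\begin{equation}\label{deficit}
d_t(x)=\eta_t(x)-(T-t)a(x)+\sum_{y\in\Omega}d_t(y)p(y,x)+o(T)\,.
\end{equation}

\smallskip

\emph{Step 3: the deficits are small.} Let $\Delta(x):=\max_{t\leq T}d_t(x)\geq0$. We claim that for every $\epsilon>0$ and $x\in\Omega$,
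\begin{equation}\label{Delta}
\Delta(x)\leq\sum_{y\in\Omega}\Delta(y)p(y,x)+c_x\epsilon T+o(T)\,.
\end{equation}
If $\gamma_x=+\infty$, this follows from \eqref{deficit} and Step 1.

If $\gamma_x$ is finite, choose $M$ such that $g_x(k)\geq\gamma_x-\epsilon\geq\phi_x-\epsilon$ for $k>M$. Given $t\leq T$, let $s$ be the supremum of the times in $[0,t]$ at which $x$ holds at most $M$ particles, with $s:=0$ if there are none. On $(s,t)$ the deficit grows at rate at most $c_x\epsilon$, so $d_t(x)\leq d_s(x)+c_x\epsilon T$. If $s=0$, then $d_s(x)=0$. If $s>0$, then $\eta_s(x)\leq M+1$, and \eqref{deficit} together with $a\geq0$ gives
\[
d_s(x)\leq M+1+\sum_{y\in\Omega}\Delta(y)p(y,x)+o(T)\,.
\]
This proves \eqref{Delta}.

On $\Omega\times\Omega$ the matrix $(1-p)^{-1}=\sum_np^n$ has finite non-negative entries. So \eqref{Delta} implies $|\Delta|\leq C\epsilon T+o(T)$, with $C$ independent of $\epsilon$. As $\epsilon$ is arbitrary, $\Delta=o(T)$.

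\smallskip

\emph{Step 4: conclusion.} At $t=T$, equation \eqref{deficit} reads $d_T=\eta_T(1-p)^{-1}+o(T)$ in terms of row vectors. The entries of $\eta_T(1-p)^{-1}$ are at least those of $\eta_T\geq0$, while $d_T\leq\Delta=o(T)$. Hence $\eta_T=o(T)$ and $d_T=o(T)$. The latter means $A_T=T\phi+o(T)$, and \eqref{mart} then gives $Q_T=Tq+o(T)$. \qed

\begin{thebibliography}{99}

\bibitem{AHT} V. Anantharam, P. Heidelberger, P. Tsoucas, \emph{Analysis of rare events in continuous time Markov chains via time reversal and fluid approximation}, IBM Research Report RC 16280 (1990).

\bibitem{AD} R. Atar, P. Dupuis, \emph{Large deviations and queueing networks: methods for rate function identification}, Stochastic Process. Appl. \textbf{84} (1999), 255--296.

\bibitem{BDGJL} L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio, C. Landim, \emph{Non equilibrium current fluctuations in stochastic lattice gases}, J. Stat. Phys. \textbf{123} (2006), 237--276.

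\bibitem{BFG} L. Bertini, A. Faggionato, D. Gabrielli, \emph{Large deviations of the empirical flow for continuous time Markov chains}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{51} (2015), 867--900.

\bibitem{CM} H. Chen, A. Mandelbaum, \emph{Discrete flow networks: bottleneck analysis and fluid approximations}, Math. Oper. Res. \textbf{16} (1991), 408--446.

\bibitem{CCGT} V. Y. Chernyak, M. Chertkov, D. A. Goldberg, K. Turitsyn, \emph{Non-equilibrium statistical physics of currents in queuing networks}, J. Stat. Phys. \textbf{140} (2010), 819--845.

\bibitem{DZ} A. Dembo, O. Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{EH} M. R. Evans, T. Hanney, \emph{Nonequilibrium statistical mechanics of the zero-range process and related models}, J. Phys. A \textbf{38} (2005), R195--R240.

\bibitem{GH} D. Gabrielli, R. J. Harris, \emph{Current fluctuations for the boundary-driven zero-range process on graphs: microscopic versus macroscopic approach and a theory of non-reversible resistor-like networks}, arXiv:2409.01337.

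\bibitem{HRS} R. J. Harris, A. R\'akos, G. M. Sch\"utz, \emph{Current fluctuations in the zero-range process with open boundaries}, J. Stat. Mech. (2005), P08003.

\bibitem{HRS2} R. J. Harris, A. R\'akos, G. M. Sch\"utz, \emph{Breakdown of Gallavotti--Cohen symmetry for stochastic dynamics}, Europhys. Lett. \textbf{75} (2006), 227--233.

\bibitem{IR} I. Ignatiouk-Robert, \emph{Large deviations of Jackson networks}, Ann. Appl. Probab. \textbf{10} (2000), 962--1001.

\bibitem{Kelly} F. P. Kelly, \emph{Reversibility and Stochastic Networks}, Wiley, 1979.

\bibitem{MR} K. Majewski, K. Ramanan, \emph{How large queues build up in a Jackson network}, preprint (2008).

\bibitem{P07} A. A. Puhalskii, \emph{The action functional for the Jackson network}, Markov Process. Related Fields \textbf{13} (2007), 99--136.

\bibitem{P19} A. A. Puhalskii, \emph{The geometry of big queues}, Problemy Peredachi Informatsii \textbf{55} (2019), no.~2, 82--111.

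\bibitem{P26} A. A. Puhalskii, \emph{Large deviations, optimal trajectories and conservation of momenta in generalised Jackson networks}, arXiv:2611.12283.

\bibitem{RH} A. R\'akos, R. J. Harris, \emph{On the range of validity of the fluctuation theorem for stochastic Markovian dynamics}, J. Stat. Mech. (2008), P05005; arXiv:0711.3372.

\bibitem{Rock} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
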